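\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Mean curvature flows of unbounded diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in Riemannian manifolds of dimension at least four, the intrinsic diameter of a hypersurface moving by mean curvature need not stay bounded up to the first singular time. The examples are embedded mean convex spheres, and the ambient metrics are arbitrarily small smooth conformal perturbations of the Euclidean or of the round one. Such flows can collapse onto any non-separating planar continuum, and their normal trajectories can fail to converge.
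\end{abstract}

\maketitle

\section{Introduction}

A closed hypersurface moving by mean curvature loses area and remains, for any finite time, in a bounded region. Neither fact controls distances measured within the hypersurface. This leads to the following question, which was taken up by Gianniotis and Haslhofer \cite{GH20} and is the counterpart of a problem on the Ricci flow going back to Perelman \cite{Per02}:

\medskip
\begin{center}
\textsl{Does the intrinsic diameter of a closed hypersurface moving by mean curvature stay bounded up to the first singular time?}
\end{center}
\medskip

All the answers we know of are affirmative. In Euclidean space the diameter stays bounded for two-convex flows \cite{GH20}, for flows whose singularities are of neck or conical type \cite{Du21}, and for all embedded surfaces in $\R^3$ \cite{HJ25}. In this article we prove that in a Riemannian manifold the answer is negative as soon as the hypersurface has dimension three. This happens for mean convex spheres, in metrics as close as one wishes to the standard ones. The question for the Euclidean metric itself is not decided here.

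Some notation is needed for the statements. Let $(N,g_0)$ be either the Euclidean space $\R^{n+1}$ or the unit sphere $S^{n+1}$. Fix an integer $j_0$ and a number $\delta_0>0$, both arbitrary, and set
\[
\cU=\left\{e^{2\phi}g_0\ :\ \phi\in C_c^\infty(N),\ \|\phi\|_{C^{j_0}}<\delta_0\right\}.
\]
By a \textsl{mean convex flow} we mean a smooth mean curvature flow $(M_t)_{t\in[t_0,0)}$ of closed embedded hypersurfaces which bound compact domains $D_t$ and have mean curvature $H>0$ with respect to the inner normal. It \textsl{collapses onto} $K$ if $\bigcap_tD_t=K$. It is \textsl{uniformly $l$-convex} if the sum of the $l$ smallest principal curvatures is at least a fixed positive multiple of $H$.

\begin{theorem}\label{thm:main}
For every $n\geq3$ there exist $g\in\cU$ and a uniformly three-convex, mean convex flow of $n$-spheres in $(N,g)$ whose intrinsic diameters satisfy
\[
\lim_{t\to0}\operatorname{diam}(M_t)=\infty .
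\]
\end{theorem}

Thus the examples lie just outside the two-convex class of \cite{GH20}. The diameter diverges because of the shape of the set onto which the flow collapses. Among planar sets, the possible shapes can be determined completely.

\begin{theorem}\label{thm:sets}
Let $n\geq3$, let $Y$ be a plane in $\R^{n+1}$ or a great two-sphere in $S^{n+1}$, and let $K$ be a nonempty, compact, proper subset of $Y$. There exist $g\in\cU$ and a mean convex flow of $n$-spheres in $(N,g)$ collapsing onto $K$ if and only if both $K$ and $Y\setminus K$ are connected.
\end{theorem}

For instance, a sphere can stay smooth until the moment it disappears into the pseudo-arc, or into the Mandelbrot set.

Our method also bears on the \textsl{normal trajectories} of the flow, which are the gradient lines of its arrival time. For a real analytic function, a bounded gradient line has finite length by a theorem of \L ojasiewicz, and its secants converge, as Thom had conjectured. Both properties were established for $C^2$ arrival times in Euclidean space by Colding and Minicozzi \cite{CM19}, and for all closed mean convex surfaces in $\R^3$ by Lee and Zhu \cite{LZ24}. Both can fail in our setting.

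\begin{theorem}\label{thm:traj}
For every $n\geq3$, each of the following occurs for a mean convex flow of $n$-spheres in some metric $g\in\cU$:
\begin{enumerate}
\item[(a)] a normal trajectory accumulates, as $t\to0$, at every point of a circle;
\item[(b)] the flow collapses onto a point, and a normal trajectory reaches that point with infinite length and without a limit of secants.
\end{enumerate}
\end{theorem}

Let us place these statements among the other results we know of.
\begin{itemize}
\item Simon \cite{Sim23} constructed stable minimal hypersurfaces with prescribed closed singular set, in smooth metrics close to the Euclidean one. From his work we take the use of a scale which vanishes to infinite order on the prescribed set.
\item The closest earlier work is by Tsiamis \cite{Tsi26}. He constructs noncompact ancient mean convex flows, again in nearly Euclidean metrics, whose first singular set is a prescribed closed subset of a plane, and he also adjusts the metric by means of the arrival time. His hypersurfaces pinch along that set and survive elsewhere. Ours are closed and must retreat from the whole complement of $K$. They therefore have a sharp moving rim, and the analysis of this rim is the main part of the proof.
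\item For the recent structure theory of singular sets in the Euclidean case we refer to \cite{Fin26,Str26}.
\end{itemize}

The scheme of the proof is borrowed from the construction by Carlotto \cite{Car15} of minimal hyperspheres of large Morse index. There a singular hypersurface is desingularized by small copies of a smooth model, and the obstructions are removed by a conformal factor whose normal derivative along the hypersurface is prescribed. Here the singular object is a shrinking cylinder and the smooth model is the bowl soliton. The normal derivative has to be prescribed along all the $M_t$ at once, and this turns into a linear transport equation. The outcome is that the motion of the rim is essentially arbitrary.

To make this precise, write $n+1=k+m$ with $k\geq1$ and $m\geq2$. Let $Y\subset N$ be a $k$-plane or a great $k$-sphere. In the latter case we delete a point and identify $Y$ with $\R^k$ by stereographic projection.

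\begin{theorem}\label{thm:real}
Let $K\subset\R^k$ be nonempty and compact, and let $V$ be a bounded open neighborhood of $K$. Let $\Phi\in C^\infty(V\setminus K)$ have no critical points and tend to $+\infty$ at $K$, and assume that $E_s=K\cup\{\Phi\geq s\}$ is compact for large $s$. Then there exist $g\in\cU$ and a uniformly $(k+1)$-convex, mean convex flow in $(N,g)$ collapsing onto $K$ such that:
\begin{enumerate}
\item[(i)] $D_t\cap Y=E_{s(t)}$ for a function $s(t)$ which increases to $\infty$, and $M_t$ is diffeomorphic to $S^n$ if $E_{s(t)}$ is diffeomorphic to a closed ball;
\item[(ii)] the normal trajectories issuing from $M_{t_0}\cap Y$ are, up to parametrization, gradient lines of $\Phi$ in $Y$;
\item[(iii)] $M_t\to K$ in the Hausdorff distance.
\end{enumerate}
The initial time $t_0$ can be taken arbitrarily close to $0$.
\end{theorem}

The article is organized as follows. In Section \ref{sec:prelim} we derive the equation to be solved and introduce the weighted classes and the model solution. In Section \ref{sec:desing} we solve the equation up to an error which vanishes to infinite order along $Y$. In Section \ref{sec:deform} we absorb this error into a conformal factor and prove the four theorems. Section \ref{sec:concl} contains some remarks and open problems.

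\section{Preliminaries and recollections}\label{sec:prelim}

The data $K,V,\Phi$ of Theorem \ref{thm:real} are fixed until Subsection \ref{subs:real}. We also fix a smooth nonincreasing function $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$.

\subsection{The arrival time}
Let $u$ be a function without critical points. The level sets $\{u=t\}$ move by mean curvature in a metric $g$ exactly when
\[
\M_g(u):=1+\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{|\nabla u|^2}=1+|\nabla u|\operatorname{div}\frac{\nabla u}{|\nabla u|}
\]
vanishes. In that case their mean curvature is $1/|\nabla u|$. We write $\M=\M_{g_0}$.

Under the change $g=e^{2\phi}g_0$, the divergence of the unit normal $\nu$ becomes $e^{-\phi}(\operatorname{div}\nu+n\,\partial_\nu\phi)$. Hence, for $g=(1+w)^{-1}g_0$,
\begin{equation}\label{eq:conf}
\M_g(u)=\M(u)-\big(1-\M(u)\big)w-\frac n2\,g_0(\nabla u,\nabla w).
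\end{equation}

\subsection{Rotationally symmetric functions}
Near $Y$ we use Fermi coordinates $(x,y)\in\R^k\times\R^m$, and we put $r=|y|$. Then
\[
g_0=a(r)^2h+dr^2+b(r)^2g_{S^{m-1}},
\]
where $h$ is the metric of $Y$ and $(a,b)$ is $(1,r)$ or $(\cos r,\sin r)$. Define
\[
c(r)=\left((m-1)\frac{rb'}b+k\frac{ra'}a\right)^{-1},\qquad c_0=c(0)=\frac1{m-1}.
\]
Choose $r_0\in(0,1)$ so that $c$ is smooth on $[-r_0,r_0]$ and $|c-c_0|\leq1/(8m)$ there. We set $IF(x,r)=\int_0^rsF(x,s)\,ds$, and we look for arrival times of the form
\begin{equation}\label{eq:ansatz}
u=T(x)-Iq,\qquad q=c(r)+v(x,r).
\end{equation}
For constant $T$ and $v=0$ this is the arrival time of the shrinking tubes around $Y$. From now on $\nabla_h$ and $\Delta_h$ act in the variable $x$.

\begin{lemma}\label{lem:formula}
Let $u$ be as in \eqref{eq:ansatz}, and put $p=\nabla_hu=\nabla_hT-I\nabla_hv$. Then $W:=|\nabla u|^2=a^{-2}|p|^2+r^2q^2$, and
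\begin{equation}\label{eq:main}
\begin{split}
W\M(u)={}&W\left(a^{-2}\Delta_hu-\frac vc\right)-a^{-2}|p|^2\left(q+rq_r+\frac{ra'}aq\right)\\
&-a^{-4}\nabla_h^2u(p,p)-2a^{-2}r^2q\,\langle p,\nabla_hv\rangle .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $u_r=-rq$ and $\Delta u=a^{-2}\Delta_hu+u_{rr}-q/c$. Moreover $\nabla^2u(\nabla u,\nabla u)=\frac12g_0(\nabla u,\nabla W)$, which equals
\[
a^{-4}\nabla^2_hu(p,p)+2a^{-2}u_r\langle p,\nabla_hu_r\rangle-a^{-3}a'u_r|p|^2+u_r^2u_{rr}.
\]
It remains to use $1-q/c=-v/c$ and $W-u_r^2=a^{-2}|p|^2$.
\end{proof}

\subsection{The profile}
The function $T$ will be a very flat reparametrization of $\Phi$. Where $\nabla_hT\neq0$ we write
\[
\eps=|\nabla_hT|,\qquad\xi=\Delta_hT,\qquad\zeta=\eps^{-2}\nabla_h^2T(\nabla_hT,\nabla_hT).
\]
The rim will have radius of curvature comparable to $\eps$. The next lemma provides a much larger length $\ell$ on which $\eps$ varies. We use the standard fact that a smooth function on the complement of a closed set, all of whose derivatives tend to zero at that set, extends by zero to a smooth function.

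\begin{lemma}\label{lem:profile}
After replacing $V$ by $K\cup\{\Phi>s_0\}$ for some large $s_0$, there exist $T\in C^\infty(V)$ and $\ell\in C^\infty(V\setminus K)$ with the following properties. On $K$ we have $T=0$. On $V\setminus K$ we have $T=\Upsilon(\Phi)$, where $\Upsilon'>0$ and $\Upsilon(+\infty)=0$. Furthermore $0<\ell\leq r_0$, $\ell\to0$ at $K$, $|\xi|,|\zeta|\leq1/(8m)$, and
\begin{equation}\label{eq:tame}
|\partial^\alpha\ell|\leq C_\alpha\ell^{1-|\alpha|},\qquad|\partial^\alpha T|\leq C_\alpha\,\eps\,\ell^{1-|\alpha|},\qquad\eps\leq C_j\ell^j
\end{equation}
for all $|\alpha|\geq1$ and all $j$.
\end{lemma}

\begin{proof}
Take $s_0$ with $E_{s_0}$ compact. Let $\Lambda(s)\geq1$ be a nondecreasing function which bounds $1/|\nabla_h\Phi|$ and all $|\partial^\alpha\Phi|$ with $1\leq|\alpha|\leq s$ on the compact set $\{s_0\leq\Phi\leq s\}$. Then $|\partial^\alpha\Phi|\leq C_\alpha\Lambda(\Phi)$ on $\{\Phi\geq s_0\}$ for all $|\alpha|\geq1$. Choose $\tau_0,\tau_1,\dots$ with $\tau_i\geq\Lambda(s_0+i+1)$ and $\tau_{i+1}\geq\tau_i+1$, and define
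\[
\Psi(\tau)=s_0+\frac1{\tau_0}-\frac1\tau+\sum_{i\geq1}\big(1-\chi(\tau-\tau_i)\big).
\]
This is a diffeomorphism of $[\tau_0,\infty)$ onto $[s_0,\infty)$. Its derivatives of positive order are bounded, and $\Psi'\geq\tau^{-2}$. So the $j$-th derivative of $\Psi^{-1}$ at $\Psi(\tau)$ is $O(\tau^{4j-2})$. On $[\tau_i,\tau_{i+1}]$ we have $\Psi\leq s_0+i+1$, whence $\Lambda(\Psi(\tau))\leq\tau$. By the chain rule, $\varphi=\Psi^{-1}\circ\Phi$ satisfies
\[
|\partial^\alpha\varphi|\leq C_\alpha\varphi^{5|\alpha|}\quad(|\alpha|\geq1),\qquad|\nabla_h\varphi|\geq(C\varphi)^{-1}.
\]

Put $T=-e^{-\varphi}$ and $\ell=\varphi^{-11}$. Then $(C\varphi)^{-1}e^{-\varphi}\leq\eps\leq C\varphi^5e^{-\varphi}$, and
\[
|\partial^\alpha T|\leq C_\alpha\varphi^{5|\alpha|}e^{-\varphi}\leq C_\alpha'\,\eps\,\varphi^{5|\alpha|+1}.
\]
Since $5|\alpha|+1\leq11(|\alpha|-1)$ for $|\alpha|\geq2$, the estimates \eqref{eq:tame} follow. In particular $T$ extends smoothly by zero to $K$. Finally, $\ell$ and $|\xi|+|\zeta|\leq C\eps/\ell$ tend to zero at $K$, so the remaining bounds hold once $s_0$ is increased.
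\end{proof}

\subsection{Weighted classes}
On the region $\cR=\{(x,r):x\in V\setminus K,\ 0<r<\ell(x)\}$ we consider
\[
\rho=\sqrt{\eps^2+r^2},\qquad\kappa=\frac\eps\rho,\qquad\mu=\frac r\ell .
\]
Both $\kappa$ and $\mu$ take values in $(0,1)$. For $\gamma=(\alpha,i)$ let $D^\gamma=\ell^{|\alpha|}\partial_x^\alpha(r\partial_r)^i$. These operators obey the Leibniz rule and commute with $r\partial_r$. Given a positive function $\omega$, we denote by $S(\omega)$ the class of smooth functions $F$ on $\cR$ such that
\[
|D^\gamma F|\leq C_\gamma\,\omega\qquad\text{for every }\gamma.
\]
For tensors this is meant componentwise.

We have $S(\omega)S(\omega')\subset S(\omega\omega')$. The operator $r\partial_r$ preserves $S(\omega)$, and $\partial_x$ maps it to $S(\omega/\ell)$. By \eqref{eq:tame}, if $\omega$ is a product of real powers of $\eps,\ell,r,\rho$, then $\omega\in S(\omega)$. Since $\rho\leq C\ell$, we also get
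\begin{equation}\label{eq:Tclass}
\rho^{-1}\nabla_hT,\quad\nabla_h^2T,\quad\xi,\quad\zeta\quad\in S(\kappa).
\end{equation}
Finally, $IF(x,r)=r^2\int_0^1\theta F(x,\theta r)\,d\theta$ and $\kappa(x,\theta r)\leq\kappa(x,r)/\theta$. Therefore, for $j\geq0$,
\begin{equation}\label{eq:Iclass}
F\in S(\kappa\mu^j)\quad\Longrightarrow\quad IF\in S(r^2\kappa\mu^j).
\end{equation}

A second, coarser terminology will be used on open subsets of $V\times\{0<|y|<r_0\}$. We call a smooth function \textsl{flat} if it and each of its derivatives are $O(r^j)$ for every $j$. We call it \textsl{moderate} if it and each of its derivatives are bounded by a constant times some power of $1/r$. The product of a flat and a moderate function is flat, and flat functions extend smoothly by zero across $\{r=0\}$.

\subsection{The bowl soliton and its perturbations}
The model for the rim is the following family. For $\xi=\zeta=0$, the graph of $\int_0^rsQ(s^2,0,0)\,ds$ is the translating bowl of Altschuler and Wu \cite{AW94}. In this subsection $\xi$ and $\zeta$ are parameters.

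\begin{lemma}\label{lem:bowl}
There is a smooth function $Q(\sigma,\xi,\zeta)$, defined for $\sigma\geq0$ and $|\xi|,|\zeta|<1/8$, with values in $[1/(2m),2]$, such that
\begin{equation}\label{eq:bowl}
2\sigma Q_\sigma=(1+\sigma Q^2)\big(1+\xi-(m-1)Q\big)-Q-\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Consider the planar system in which $\dot\sigma=2\sigma$ and $\dot Q$ is the right-hand side of \eqref{eq:bowl}. The point $(0,(1+\xi-\zeta)/m)$ is a saddle with eigenvalues $2$ and $-m$. Its local unstable manifold is a graph over the $\sigma$-axis, and it depends smoothly on $(\xi,\zeta)$. For $\sigma\geq0$ we have $\dot Q\geq\frac12+\xi-\zeta>0$ at $Q=1/(2m)$, and $\dot Q<0$ at $Q=2$. So the graph continues to all $\sigma\geq0$ and stays between these two values.
\end{proof}

\section{Desingularization theory}\label{sec:desing}

The purpose of this section is to prove the following statement.

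\begin{proposition}\label{pro:approx}
There is a function $u$ of the form \eqref{eq:ansatz} on $V\times\{|y|<r_0\}$ with the following properties:
\begin{enumerate}
\item $u$ is of class $C^{1,1}$, and on $\{r>0\}$ it is smooth and moderate, with bounded second derivatives;
\item $1/(8m)\leq q\leq3$;
\item $\M(u)$ is flat;
\item as $(x,r)\to K\times\{0\}$ we have $q\leq c_0+o(1)$, $\nabla_h^2u=o(1)$ and $\nabla_hu_r=o(1)$.
\end{enumerate}
\end{proposition}

\subsection{Setting up the problem}
For a function $v$ on $\cR$, let $\cP(v)$ be the right-hand side of \eqref{eq:main} divided by $\rho^2$. We split $\cP=\cE+\cN$, where
\begin{align*}
\cE(v)&=-\kappa^2rv_r+G(v),\\
G(v)&=\big(\kappa^2+(1-\kappa^2)(c_0+v)^2\big)\Big(\xi-\frac v{c_0}\Big)-\kappa^2(c_0+v+\zeta).
\end{align*}
Thus $G$ is a cubic polynomial with coefficients in $S(1)$, and $\cE$ involves no derivatives of $v$ in $x$. The remainder $\cN$ gains a factor $\mu$.

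\begin{lemma}\label{lem:gain}
Let $v,v'\in S(\kappa)$. Then $\cN(v)\in S(\kappa\mu)$. If $v-v'\in S(\kappa\mu^j)$ for some $j\geq0$, then
\[
\cN(v)-\cN(v')\in S(\kappa\mu^{j+1}),\qquad\cP(v)-\cP(v')\in S(\kappa\mu^j).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:main}, and since $r^2/\rho^2=1-\kappa^2$, the expression $\cP(v)$ is a polynomial without constant term, with coefficients in $S(1)$, in the two groups of variables
\[
v,\quad rv_r,\quad\rho^{-1}\nabla_hT,\quad\nabla_h^2T\qquad\text{and}\qquad\rho^{-1}I\nabla_hv,\quad I\nabla_h^2v,\quad\rho^{-1}r^2\nabla_hv .
\]
By \eqref{eq:Tclass} the first group lies in $S(\kappa)$. By \eqref{eq:Iclass} the second consists of linear operators, applied to $v$, which map $S(\kappa\mu^j)$ to $S(\kappa\mu^{j+1})$.

We obtain $\cE$ from $\cP$ by setting the second group equal to zero and replacing $a$, $c$, $ra'$ and $rc'$ by their values at $r=0$. This replacement changes the coefficients by elements of $S(r^2)\subset S(\mu)$. Hence every monomial of $\cN$ either contains a variable of the second group, or has its coefficient in $S(\mu)$ and contains a variable of the first. All the assertions follow, the last two by replacing $v$ with $v'$ in one factor at a time.
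\end{proof}

\subsection{The linear problem}
We say that a continuous function $B$ on $\cR$ is \textsl{coercive} if it is bounded and, for some $\delta>0$, satisfies $B\geq\delta$ wherever $\kappa\leq\delta$ or $\kappa\geq1-\delta$.

\begin{lemma}\label{lem:linear}
Let $B$ be coercive, let $\omega$ be either $1$ or $\kappa\mu^j$ with $j\geq0$, and let $F$ be continuous with $|F|\leq\omega$. Then the equation
\begin{equation}\label{eq:linear}
\kappa^2r\eta_r+B\eta=F
\end{equation}
has, for each $x$, exactly one solution which is bounded as $r\to0$. It satisfies $|\eta|\leq C\omega$, with $C$ independent of $x$ and $F$. If moreover $B\in S(1)$ and $F\in S(\omega)$, then $\eta\in S(\omega)$.
\end{lemma}

\begin{proof}
In the variable $\tau=\log(r/\eps)+r^2/(2\eps^2)$ the equation reads $\eta_\tau+B\eta=F$. The set $\{\delta<\kappa<1-\delta\}$ is contained in a bounded $\tau$-interval which does not depend on $x$. Hence $\exp(-\int_{\tau'}^\tau B)\leq Ce^{-\delta(\tau-\tau')}$ for $\tau'<\tau$, and the only solution bounded as $\tau\to-\infty$ is
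\begin{equation}\label{eq:Duhamel}
\eta(\tau)=\int_{-\infty}^\tau\exp\Big(-\int_{\tau'}^\tau B\Big)F(\tau')\,d\tau' .
\end{equation}
Now $\mu$ is increasing in $\tau$, and $(\log\kappa)_\tau=-\kappa^2(1-\kappa^2)$. So
\[
\omega(\tau')\leq\omega(\tau)\exp\int_{\tau'}^\tau\kappa^2(1-\kappa^2).
\]
The function $B-\kappa^2(1-\kappa^2)$ is again coercive, and the bound $|\eta|\leq C\omega$ follows.

Suppose now that $B\in S(1)$ and $F\in S(\omega)$. Locally uniformly in $x$, and for small $r$, we have $\kappa^{-2}B\geq\delta$, and the functions $\kappa^{-2}B$ and $\kappa^{-2}F$ have bounded derivatives of all orders in $(x,\log r)$. Writing \eqref{eq:Duhamel} as a convolution-type integral in $\log r$, we may differentiate under the integral sign. Thus $\eta$ is smooth, and each $D^\gamma\eta(x,\cdot)$ is bounded as $r\to0$. Divide \eqref{eq:linear} by $\kappa^2$, apply $D^\gamma$ and multiply by $\kappa^2$ again. This gives
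\[
\big|\kappa^2r(D^\gamma\eta)_r+BD^\gamma\eta\big|\leq C_\gamma\Big(\omega+\sum_{|\gamma'|<|\gamma|}|D^{\gamma'}\eta|\Big),
\]
and the first part yields $\eta\in S(\omega)$ by induction on $|\gamma|$.
\end{proof}

\subsection{The leading term}
Define $q_0=Q(r^2/\eps^2,\xi,\zeta)$ and $v_0=q_0-c_0$. Since $r^2/\eps^2=(1-\kappa^2)/\kappa^2$, equation \eqref{eq:bowl} says precisely that $\cE(v_0)=0$. The linearization of $-\cE$ at $v_0$ is $\kappa^2r\partial_r+B_0$, where
\[
B_0=-G'(v_0)=m\kappa^2+(1-\kappa^2)\,q_0\big(3(m-1)q_0-2(1+\xi)\big).
\]

\begin{lemma}\label{lem:leading}
We have $v_0\in S(\kappa)$ and $v_0\leq c_0\xi$. The function $B_0$ is coercive and belongs to $S(1)$.
\end{lemma}

\begin{proof}
The function $z=v_0-c_0\xi$ solves
\begin{equation}\label{eq:z}
\kappa^2rz_r+(m-1)\big(\kappa^2+(1-\kappa^2)q_0^2\big)z=-\kappa^2(q_0+\zeta).
\end{equation}
The coefficient of $z$ is bounded and at least $1/(4m^2)$. The right-hand side is negative and $O(\kappa)$. By \eqref{eq:Duhamel} and Lemma \ref{lem:linear} we get $-C\kappa\leq z\leq0$. It follows that $B_0-c_0(1+\xi)^2\to0$ as $\kappa\to0$, while $B_0\to m$ as $\kappa\to1$, in both cases uniformly. So $B_0$ is coercive.

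Since $Q$ is smooth up to $\sigma=0$, each $D^\gamma v_0(x,\cdot)$ is bounded as $r\to0$. Let $|\gamma|\geq1$, and assume that the derivatives of lower order are bounded on $\cR$. Applying $D^\gamma$ to the identity $r(v_0)_r=\kappa^{-2}G(v_0)$, we find
\[
\kappa^2r(D^\gamma v_0)_r+B_0D^\gamma v_0=O(1).
\]
By Lemma \ref{lem:linear}, $D^\gamma v_0$ is bounded on $\cR$. Thus $q_0$ and $B_0$ lie in $S(1)$. The last part of that lemma now applies to \eqref{eq:z} and gives $z\in S(\kappa)$. By \eqref{eq:Tclass}, $v_0\in S(\kappa)$.
\end{proof}

\subsection{An iteration scheme for the nonlinear problem}

\begin{lemma}\label{lem:iteration}
There is $v_\infty\in S(\kappa)$ such that $v_\infty-v_0\in S(\kappa\mu)$, $|v_\infty-v_0|\leq1/(4m)$, and $\cP(v_\infty)\in S(\kappa\mu^j)$ for every $j$.
\end{lemma}

\begin{proof}
We construct functions $v_j$ with $v_j-v_0\in S(\kappa\mu)$ and $\cP(v_j)\in S(\kappa\mu^{j+1})$. For $j=0$ this holds because $\cP(v_0)=\cN(v_0)$. Given $v_j$, use Lemma \ref{lem:linear} to find $\eta=\eta_{j+1}\in S(\kappa\mu^{j+1})$ with
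\[
\kappa^2r\eta_r+B_0\eta=\cP(v_j),
\]
and set $v_{j+1}=v_j+\eta$. Then
\[
\cP(v_{j+1})=\big[G(v_j+\eta)-G(v_j)-G'(v_0)\eta\big]+\big[\cN(v_{j+1})-\cN(v_j)\big].
\]
The first bracket is $\eta$ times an element of $S(\mu)$. The second lies in $S(\kappa\mu^{j+2})$ by Lemma \ref{lem:gain}. This completes the induction.

We sum the corrections by Borel's method. The functions $\chi(\mu/\theta)$, $0<\theta\leq1$, are bounded in $S(1)$ uniformly in $\theta$, and they vanish for $\mu\geq\theta$. So we can choose $\theta_j\downarrow0$ such that
\[
\big|D^\gamma\big(\chi(\mu/\theta_j)\eta_j\big)\big|\leq\frac{2^{-j}}{4m}\,\kappa\mu^{j-1}\qquad\text{for }|\gamma|\leq j .
\]
The sum $v_\infty=v_0+\sum_{j\geq1}\chi(\mu/\theta_j)\eta_j$ is locally finite, and $|v_\infty-v_0|\leq1/(4m)$. Each function $1-\chi(\mu/\theta_i)$ lies in $S(\mu^j)$ for all $j$. Together with the last display, this gives $v_\infty-v_j\in S(\kappa\mu^{j+1})$ for every $j\geq0$. By Lemma \ref{lem:gain}, $\cP(v_\infty)\in S(\kappa\mu^{j+1})$.
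\end{proof}

\subsection{Interpolation with the shrinking tube}

\begin{proof}[Proof of Proposition \ref{pro:approx}]
Let $v=\chi(r/\ell^2)v_\infty$ on $\cR$, and let $v=0$ at all other points of $V\times(0,r_0)$. Define $u$ by \eqref{eq:ansatz}. Note that $v\in S(\kappa)$ and that $v=0$ for $r\geq\ell^2$. The number $c_0+v$ is a convex combination of $c_0$ and $c_0+v_\infty$, and both of these lie in $[1/(4m),2+1/(4m)]$. This gives (2).

Consider first the points where $r<\ell^2/2$. There $W\M(u)=\rho^2\cP(v_\infty)$, and we have $\mu\leq r^{1/2}$ and $1/\ell\leq1/r$. Hence on this set $u$ is moderate and, by Lemma \ref{lem:iteration}, $W\M(u)$ is flat.

Next consider the points where $x\notin K$ and $r\geq\ell^2/2$. Since $\kappa\leq\eps/r$, we have
\[
|\partial_x^\alpha Iv|\leq C_\alpha\ell^{-|\alpha|}\int_0^{\ell^2}\eps\,ds ,
\]
and $\kappa\leq2\eps/\ell^2$ at those points which belong to the support of $v$. So $v$, $Iv$, $\nabla_hT$ and each of their derivatives are bounded by $\eps$ times a power of $1/\ell$. By \eqref{eq:tame} they are $O(\ell^{2j})$, hence $O(r^j)$, for every $j$. In particular they tend to zero as $x\to K$ with $r$ bounded below. Thus $u$ is smooth on all of $\{r>0\}$, and these quantities vanish over $K$. Every term of \eqref{eq:main} contains a factor $v$, $p$ or $\nabla_h^2u$. Therefore $W\M(u)$ is flat, and $u$ is moderate, on the remaining part of $\{r>0\}$ as well.

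By (2) we have $W\geq r^2/(8m)^2$, so $1/W$ is moderate. This proves (3).

Since $v\in S(\kappa)$ is supported where $r\leq\ell^2$, we have
\[
|I\nabla_hv|+|I\nabla_h^2v|+|r\nabla_hv|\leq C\ell .
\]
Moreover $u_r/r=-q$ and $u_{rr}=-q-rq_r$ are bounded. So the second derivatives of $u$ are bounded on $\{r>0\}$, while $u\to T$ and $du\to dT$ as $r\to0$. This proves (1). The last display and \eqref{eq:tame} also give the last two assertions in (4). For the first, recall that $v_0\leq c_0\xi$, and that $|v_\infty-v_0|\leq C\mu\leq C\ell$ on the support of $v$.
\end{proof}

\section{Deformation theory}\label{sec:deform}

Let $u$ be as in Proposition \ref{pro:approx}. Its critical set is $K\times\{0\}$, which we identify with $K$, and
\begin{equation}\label{eq:upper}
u\leq T-\frac{r^2}{16m}.
\end{equation}
So we can fix $t_1<0$ such that $\cD=\{u>t_1\}$ has compact closure in $V\times\{|y|<r_0\}$. The sets $\{u\geq t\}$ decrease to $K$ as $t\to0$.

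\subsection{The conformal factor}
Put $f=\M(u)$ and $X=\frac n2\nabla u$. By \eqref{eq:conf}, $u$ is an arrival time for the metric $(1+w)^{-1}g_0$ if and only if
\begin{equation}\label{eq:transport}
Xw+(1-f)w=f .
\end{equation}
We integrate this equation from the future, where the flow of $X$ approaches $Y$ exponentially fast.

\begin{lemma}\label{lem:transport}
Equation \eqref{eq:transport} has a flat solution $w$ on $\cD\cap\{r>0\}$.
\end{lemma}

\begin{proof}
The field $X$ is Lipschitz and $u$ increases along its flow $Z_s$. Hence $Z_s$ maps $\cD$ into itself for all $s\geq0$. Since $Xr=-\frac n2rq$, there is $\lambda>1$ such that
\begin{equation}\label{eq:decay}
e^{-\lambda s}r\leq r\circ Z_s\leq e^{-s/\lambda}r .
\end{equation}
We claim that, in the coordinates $(x,y)$ and on $\{r>0\}$,
\begin{equation}\label{eq:flow}
|\partial^\alpha Z_s|\leq C_\alpha(e^s/r)^{C_\alpha}.
\end{equation}
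Indeed, $\partial^\alpha Z_s$ solves a linear differential equation in $s$ whose coefficient $DX\circ Z_s$ is bounded. Its source is a polynomial in derivatives of $Z_s$ of lower order and in derivatives of $X$ evaluated at $Z_s$. Since $X$ is moderate, the latter are bounded by powers of $e^s/r$, by \eqref{eq:decay}. So \eqref{eq:flow} follows from Gronwall's inequality, by induction on $|\alpha|$.

As $f$ is flat, \eqref{eq:decay} and \eqref{eq:flow} give
\[
|\partial^\alpha(f\circ Z_s)|\leq C_{\alpha,j}\,r^je^{-js}\qquad\text{for all }\alpha\text{ and }j.
\]
Consequently
\[
w=-\int_0^\infty\exp\Big(s-\int_0^sf\circ Z_{s'}\,ds'\Big)\,f\circ Z_s\,ds
\]
converges together with all its derivatives and is flat. Replacing the base point by its image under $Z_t$ and differentiating at $t=0$, we obtain \eqref{eq:transport}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}\label{subs:real}

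\begin{proof}
For $t_1/4<t_0<0$ define $w_{t_0}=\chi(u/(4t_0))\,w$, and extend it by zero to $N$. On its support $r^2\leq64m|t_0|$, by \eqref{eq:upper}. So every factor $1/|t_0|$ produced by differentiating the cutoff is at most $64m/r^2$, and $w_{t_0}$ is flat with constants independent of $t_0$. Hence $w_{t_0}$ is smooth, and it tends to zero in every $C^j$ norm as $t_0\to0$. For small $|t_0|$ we thus have
\[
g:=(1+w_{t_0})^{-1}g_0\in\cU,\qquad\M_g(u)=0\quad\text{on }\{u>2t_0\}\cap\{r>0\}.
\]

\textsl{Smoothness of the flow.} Near a point of $\{u>2t_0\}\cap Y$ outside $K$ we have, say, $u_{x_1}\neq0$. The level sets $\{u=t\}$ are then the graphs of a $C^{1,1}$ function of $(x_2,\dots,x_k,y,t)$. Away from the null set $\{y=0\}$, this function solves the quasilinear parabolic equation of graphical mean curvature flow in the smooth metric $g$. It is therefore a strong solution of a linear parabolic equation with Lipschitz coefficients and Lipschitz right-hand side. Interior Schauder theory and the usual bootstrap show that it is smooth.

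So $u$ is smooth and has no critical points on $\{2t_0<u<0\}$. The hypersurfaces $M_t=\{u=t\}$, $t\in[t_0,0)$, bound the compact domains $D_t=\{u\geq t\}$ and form a mean convex flow which collapses onto $K$.

\textsl{Properties (i)--(iii).} We have $D_t\cap Y=\{T\geq t\}=E_{s(t)}$ with $s=\Upsilon^{-1}$. Suppose that this set is a ball. Let $\iota$ be a diffeomorphism of a neighborhood of it onto an open subset of $\R^k$ which maps it onto the closed unit ball. For small $\delta>0$, consider the convex combinations of $u-t$ and $\delta(1-|\iota(x)|^2)-r^2$. They all have negative $r$-derivative for $r>0$. On $Y$ they are positive inside the ball and negative outside, with nonzero gradient on its boundary. Their zero sets thus form an isotopy of closed hypersurfaces from $M_t$ to a copy of an ellipsoid. This proves (i).

Along $Y$ the $g$-gradient of $u$ is a positive multiple of $\nabla_h\Phi$, which is (ii). By \eqref{eq:upper}, $M_t$ contains a point $(x,y)$ with $|y|^2\leq16m|t|$ for each $x\in K$. Since $M_t\subset D_t$, this gives (iii).

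\textsl{Convexity.} By continuity it suffices to consider points with $r>0$. In the metric $g_0$, the second fundamental form of $M_t$ multiplied by $|\nabla u|$ is the restriction of $-\nabla^2u$, and its trace is $1-f$. In what follows, $o(1)$ refers to $t\to0$.

The $m-1$ directions tangent to $S^{m-1}$ are principal, with eigenvalue $q\,rb'/b=q+o(1)$. On their orthogonal complement, Proposition \ref{pro:approx}(4) gives $\nabla^2u=u_{rr}\,dr^2+o(1)$. So $k-1$ of the remaining $k$ eigenvalues are $o(1)$. The last one is determined by the trace, and equals
\[
1-(m-1)q+o(1)\geq-o(1).
\]
Any $k+1$ eigenvalues include one of the first kind, so their sum is at least $1/(8m)-o(1)$. Passing to $g$ shifts these eigenvalues by $O(|\nabla u||\nabla w|)=o(1)$ and multiplies them by a common positive factor. Hence the flow is uniformly $(k+1)$-convex if $|t_0|$ is small.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main}, \ref{thm:sets} and \ref{thm:traj}}
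From now on $k=2$ and $m=n-1\geq2$.

\begin{proof}[Proof of Theorem \ref{thm:sets}]
Suppose that $K$ and $Y\setminus K$ are connected, and regard $K$ as a subset of $\mathbb C$. If $K=\{x_0\}$, take $\Phi(x)=1/|x-x_0|$. Otherwise the complement of $K$ in the Riemann sphere is a simply connected hyperbolic domain. Let $\Xi$ map it conformally onto $\{|z|>1\}\cup\{\infty\}$, fixing $\infty$, and take $\Phi=1/\log|\Xi|$. In both cases $\Phi$ has no critical points and tends to $+\infty$ at $K$, and the sets $E_s$, $s>0$, are smooth closed discs. Theorem \ref{thm:real} then gives the flow.

Conversely, suppose that a flow of spheres collapses onto $K$. Each $D_t$ is connected, and $H^1(D_t)=0$ by the Mayer--Vietoris sequence in $S^{n+1}$. So $K$ is connected, and $\check H^1(K)=0$ by the continuity of \v Cech cohomology. By Alexander duality, $Y\setminus K$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
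Let $K$ be the closure of $\{(x_1,\sin(1/x_1)):0<x_1\leq1\}$. This set is connected and has connected complement, but it is not path connected. The previous proof gives a uniformly three-convex flow of spheres with $M_t\to K$ in the Hausdorff distance.

Suppose that $\operatorname{diam}(M_{t_i})\leq L$ for some sequence $t_i\to0$. Given two points of $K$, approximate them by points of $M_{t_i}$, and join these by $L$-Lipschitz paths $[0,1]\to M_{t_i}$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a path in $K$ joining the two given points. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:traj}]
We use a variant of the classical spiralling gradient flows, see \cite{AMA05}. Let $(R,\vartheta)$ be polar coordinates in the plane, let $R_0\in\{0,1\}$, and put $K=\{R\leq R_0\}$ and $d=R-R_0$. On $\{0<d<d_0\}$ define
\[
\Phi=\frac1d+A\sin\Big(\frac1d-\vartheta\Big),\qquad A=-\frac{R^2}{R^2+d^4}.
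\]
Both $A$ and $A'=dA/dR$ are bounded, and $A\neq0$. If $\Phi_\vartheta=0$, then $\cos(1/d-\vartheta)=0$ and so $\Phi_R=-d^{-2}\pm A'$. Hence $\Phi$ has no critical points when $d_0$ is small.

For large $s$, the set $E_s$ is a compact smooth domain in the disc $\{d<d_0\}$. Since $\Phi$ has no local maximum, every component of $E_s$ meets $K$. Since $\Phi$ has no local minimum, the complement of $E_s$ has no bounded component. So $E_s$ is a disc, and Theorem \ref{thm:real} gives a flow of spheres collapsing onto $K$.

On the spiral $\vartheta=1/d$ we compute
\[
\Phi_R=-\frac{d^2}{R^2+d^4},\qquad R^{-2}\Phi_\vartheta=\frac1{R^2+d^4}.
\]
Thus the spiral is a gradient line of $\Phi$ for the Euclidean metric, and also for $h$, which is conformal to it. By (ii), its tail is a normal trajectory. If $R_0=1$, this trajectory accumulates on the whole unit circle. If $R_0=0$, it tends to the origin with $\vartheta\to\infty$, and its Euclidean length is at least $\int R\,d\vartheta=\int d\vartheta/\vartheta=\infty$.
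\end{proof}

\section{Concluding remarks}\label{sec:concl}

We end with three comments.

\begin{enumerate}
\item The construction is local, and the Euclidean examples can be rescaled to fit in any ball. Consequently, on any manifold of dimension at least four, a conformal class whose Weyl tensor vanishes on some open set contains a metric which carries a flow of unbounded diameter.

\item Our metrics agree with $g_0$ to infinite order along $Y$, and the method gives no information about real analytic metrics. Flatness is used twice. The inequalities $\eps\leq C_j\ell^j$ allow us to cut off the expansion, and the flatness of the error allows us to integrate \eqref{eq:transport} from the future.

\item The following problems remain open.
\begin{enumerate}
\item Does the diameter stay bounded for mean convex flows in $\R^{n+1}$ when $n\geq3$, or more generally in real analytic metrics? By Theorem \ref{thm:main}, a proof cannot rest only on properties that persist under small smooth perturbations of the metric.
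\item Are the metrics that carry a flow of unbounded diameter dense in every conformal class, in ambient dimension at least four? This would follow from a suitable version of Section \ref{sec:desing} without rotational symmetry.
\item How fast can the diameter grow? In particular, is it always $O(|t|^{-\delta})$ for every $\delta>0$ along a mean convex flow in a smooth metric?
\end{enumerate}
\end{enumerate}

\end{document}
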